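# Clusters of large and moderate deviations of moving averages: a sharp criterion, universality, and the compound Poisson limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty and Samorodnitsky described the cluster of large deviations that surrounds one large deviation of a short-memory moving average with non-lattice noise. We find the necessary and sufficient condition for their limit theorem. We then prove a functional cluster limit for moderate deviations under short, long and negative memory, assuming of the noise only an exponential moment near zero. This removes the smoothness and Gaussian moment-matching assumptions of the known long-memory theorem. Finally, we prove convergence of the entire cluster, a compound Poisson limit for the process of all clusters, and a Gumbel law for the largest moving sum.

## 1. Introduction

Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d. with mean $0$ and variance $1$. Throughout, $\varphi(\lambda)=\log Ee^{\lambda Z_0}$ is finite on an open interval $I\ni0$. For a nonzero $a\in\ell^2(\mathbb Z)$ and thresholds $u_n$, put
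$$X_i=\sum_k a_{i-k}Z_k,\qquad S_n(j)=\sum_{i=j}^{j+n-1}X_i,\qquad E_j=\{S_n(j)\ge u_n\},\qquad p_n=P(E_0).$$
*Short memory* means $a\in\ell^1$ and $A:=\sum a_i>0$. The case $A<0$ reduces to this by changing signs.

### Previous results

* **Short memory.** Assume $I=\mathbb R$, non-lattice noise and $u_n=n\varepsilon$. Chakrabarty and Samorodnitsky [1, Theorem 1] found the finite-dimensional limit of $(S_n(j)-u_n)_j$ given $E_0$. Their Theorem 2 gives a Brownian limit for the cluster size after three successive limits: $n\to\infty$, then the observation window tends to infinity, then $\varepsilon\to0$.
* **Long memory.** In [2] they treated causal, eventually monotone $a_i\sim i^{-\alpha}$, $1/2<\alpha<1$, with $u_n=n\varepsilon$. The first $j$ at which $E_j$ fails converges, after scaling, to a hitting time of a fractional Brownian motion with drift. They assume $I=\mathbb R$ and a Fourier condition that forces a $C^2$ density. They also assume that the first $\lfloor(1+2\alpha)/(2-2\alpha)\rfloor$ moments of the noise are Gaussian.
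* **Heavy tails.** The later papers [3] treat regularly varying noise, where the mechanism is different.
* **Maxima.** For i.i.d. summands, Poisson approximation for the largest moving sum goes back to Komlós and Tusnády [4]; Fang and Siegmund [5] give rates. Chan and Lai [6] give moderate deviation approximations for maxima of asymptotically Gaussian fields under abstract hypotheses, and report an application to partial sums of long-memory linear processes. The Gaussian theory of sojourns is due to Berman [7].

### What is new

1. The conclusion of [1, Theorem 1] holds **if and only if** the noise is non-lattice or the tail sums of $a$ are not square summable (Theorem 1).
2. One functional limit holds for moderate deviations with any Hurst index $H\in(0,1)$ (Theorem 2). It contains the theorem of [2] without the monotonicity, smoothness and moment-matching assumptions.
3. The entire cluster converges, on any window longer than the cluster scale and shorter than the spacing between clusters (Theorem 3). In particular, the three limits in [1] can be taken simultaneously.
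4. The clusters form a compound Poisson process, and the maximum has a Gumbel limit (Theorem 4). Under short memory no decay rate beyond $a\in\ell^1$ is needed.

None of these results requires $I=\mathbb R$.

The proofs use several classical ideas: exponential tilting in the manner of Bahadur and Rao, Fourier smoothing as in the Shepp–Stone local limit theorem, the Beveridge–Nelson decomposition, Berman's sojourn method, and Chen–Stein dependence neighbourhoods.

## 2. Results

Write $\|\cdot\|$ for the $\ell^2$ norm, $\langle g,Z\rangle=\sum_k g(k)Z_k$, and $\alpha_n\ll\beta_n$ for $\alpha_n/\beta_n\to0$. Set
$$b_n(k)=\sum_{i=0}^{n-1}a_{i-k},\qquad v(n)=\|b_n\|^2=\operatorname{Var}S_n(0),\qquad \beta_{n,l}=\frac{\|b_n1_{[ln,(l+1)n)}\|}{\|b_n\|}.$$
Then $S_n(j)=\langle b_n(\cdot-j),Z\rangle$. Taking Fourier transforms shows that $v(n)>0$ for $n\ge1$. Our hypothesis on the memory is the following.

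**(R)** The function $v$ is regularly varying with index $2H\in(0,2)$, and for some $q\in[1,2)$,
$$\lim_{L\to\infty}\sup_n\sum_{|l|>L}\beta_{n,l}^q=0 .$$

Section 3 verifies (R) for:

* every short-memory sequence, with $H=1/2$;
* every causal, regularly varying sequence of index $-\alpha\in(-1,-1/2)$, with $H=3/2-\alpha$;
* fractionally integrated noise with any $H\in(0,1)$.

Under short memory define
$$A_k=\sum_{i\ge-k}a_i,\qquad r(k)=A_k-A1_{\{k\ge0\}}.$$
Call a short-memory model **arithmetic** if $Z_0$ is lattice and $\sum_k r(k)^2<\infty$.

We consider two regimes.

**(L) Large deviations.** The memory is short and $u_n/n\to A\varphi'(\theta A)$, where $\theta>0$ is such that $\theta A$, $\theta A_k$ and $\theta(A-A_k)$ lie in $I$ for all $k$.

**(M) Moderate deviations.** (R) holds and $\sqrt{v(n)}\ll u_n\ll v(n)/\|b_n\|_\infty$.

When $I=\mathbb R$, regime (L) covers every threshold in [1]. Regime (M) covers $\sqrt n\ll u_n\ll n$ under short memory, and it covers $u_n=n\varepsilon$ in the setting of [2].

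In both regimes, for large $n$, there is a solution $\theta_n>0$ of
$$\sum_k b_n(k)\,\varphi'(\theta_nb_n(k))=u_n .\tag{1}$$
It satisfies $\theta_n\to\theta$ in (L), and $\theta_n\sim u_n/v(n)\to0$ in (M). Put
$$Y_n(j)=\theta_n(S_n(j)-u_n).$$
The cluster scale is $m_n=1$ in (L). In (M) it is any integer sequence with $\theta_n^2v(m_n)\to1$.

Below, $T$ is a standard exponential variable independent of everything else, and $G_\lambda(dz)=e^{\lambda z-\varphi(\lambda)}P(Z_0\in dz)$.

In regime (L), take independent variables $Z_k^-\sim G_{\theta A_k}$ and $Z_k^+\sim G_{\theta(A-A_k)}$. Define, for $j\in\mathbb Z$,
$$\Delta(0)=0,\qquad \Delta(j+1)-\Delta(j)=\theta\sum_k a_{j-k}(Z_k^+-Z_k^-),\qquad Y(j)=T+\Delta(j).$$
The process $Y/\theta$ is the limit in [1, Theorem 1].

**Theorem 1 (sharp criterion).** *In regime (L), the conditional law of $(Y_n(j))_{j\in\mathbb Z}$ given $E_0$ converges weakly in $\mathbb R^{\mathbb Z}$ to the law of $Y$ if and only if the model is not arithmetic. In the arithmetic case this convergence fails along every subsequence.*

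For example, take $Z_0=\pm1$ and $a_i=i^{-\beta}1_{\{i\ge1\}}$ with $\beta>1$. The conclusion of [1] then holds exactly when $\beta\le3/2$. Formula (9) below gives the phase-dependent limits that replace it in the arithmetic case.

In regime (M), let $B_H$ be a standard two-sided fractional Brownian motion and define instead
$$Y(t)=T+\sqrt2B_H(t)-|t|^{2H},\qquad t\in\mathbb R .$$

**Theorem 2 (universality).** *In regime (M), interpolate $Y_n$ linearly. Conditionally on $E_0$, $Y_n(m_n\,\cdot)\Rightarrow Y$ in $C(\mathbb R)$ with the locally uniform topology. Moreover,*
$$m_n^{-1}\min\{j\ge1:E_j\text{ fails}\}\Rightarrow\inf\{t>0:Y(t)\le0\}.$$

Let $\mathcal C=\{t:Y(t)\ge0\}$. Let $D$, $D^-$ and $D^+$ be the sizes of $\mathcal C$, $\mathcal C\cap(-\infty,0)$ and $\mathcal C\cap(0,\infty)$. Size means cardinality in (L) and Lebesgue measure in (M). In both cases $D>0$ a.s.

**Theorem 3 (the entire cluster).** *Assume (M), or (L) with a non-arithmetic model. Then $ED<\infty$. If $m_n\ll w_n\ll m_n/p_n$, then conditionally on $E_0$,*
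$$\frac1{m_n}\Big(\sum_{-w_n\le j<0}1_{E_j},\ \sum_{0<j\le w_n}1_{E_j}\Big)\Rightarrow(D^-,D^+).$$
*The choice $w_n=n$ is always allowed. In (L), the random set $\{j:|j|\le w_n,\ E_j\text{ occurs}\}$ converges to $\mathcal C$ in total variation, and $P(j\in\mathcal C)\le Ce^{-c|j|}$.*

In (L) the window may therefore be exponentially long in $n$. Under short memory with $u_n=n\varepsilon_n$, $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$, we have $m_n\sim A^2\varepsilon_n^{-2}$. Theorem 3 then gives the limit of [1, Theorem 2] in a single step, for lattice and non-lattice noise alike.

**Theorem 4 (all clusters).** *Assume (M), or (L) with a non-arithmetic model. Then $\mathcal H:=E(1/D)$ is finite and, in the vague topology,*
$$\Xi_n:=\frac1{m_n}\sum_j1_{E_j}\,\delta_{jp_n/m_n}\ \Rightarrow\ \Xi:=\sum_i\xi_i\delta_{t_i}.$$
*Here $\{(t_i,\xi_i)\}$ is a Poisson process with intensity $dt\times\xi^{-1}P(D\in d\xi)$. If $N_np_n/m_n\to t\in(0,\infty)$, then for every real $y$,*
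$$P\Big(\max_{0\le j\le N_n}S_n(j)<u_n+y/\theta_n\Big)\to\exp(-\mathcal Hte^{-y}).\tag{2}$$

In (M), $E(1/D)$ is Berman's expression for Pickands' constant [7]; we do not use this fact. Theorems 3 and 4 make no claim about arithmetic models in regime (L).

## 3. Preliminaries

Constants $c,C>0$ do not depend on $n$ and may change from line to line. Statements involving $\theta_n$ are for large $n$.

### The hypotheses

Under short memory put $r_n=b_n-A1_{[0,n)}$. Then
$$b_n(k)=A_k-A_{k-n},\qquad r_n(k)=r(k)-r(k-n),\qquad \|r_n\|_1\le2\sum_i|a_i|(|i|\wedge n)=o(n).$$
The $r_n$ are uniformly bounded, so $\|r_n\|^2=o(n)$ and $v(n)\sim A^2n$. Also $\beta_{n,l}\le C\sum_{|i+ln|<n}|a_i|$. Hence (R) holds with $q=1$.

Next suppose that $v$ is regularly varying with index $2H\in(0,2)$ and that $a_i=O(\sqrt{v(|i|)}\,|i|^{-3/2})$. Potter's bounds give $\beta_{n,l}\le C|l|^{H'-3/2}$ for $|l|\ge2$ and any fixed $H'\in(H,1)$. So (R) holds with $q$ close to $2$. The standard variance asymptotics put the other two examples of Section 2 in this class. For causal regularly varying $a$, they read $v(n)\sim c\,n^3a_n^2$. In that case $\|b_n\|_\infty=O(na_n)$, so $u_n=n\varepsilon$ satisfies (M).

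Now consider (1). The function $\lambda\mapsto\sum_kb_n(k)\varphi'(\lambda b_n(k))$ is continuous and strictly increasing.

In (L), the values of $b_n$ are uniformly within $o(1)$ of the compact set $\{0,A\}\cup\{A_k,A-A_k:k\in\mathbb Z\}$. Since $\|r_n\|_1=o(n)$, the function equals $nA\varphi'(\lambda A)+o(n)$ for $\lambda$ near $\theta$. So $\theta_n$ exists and tends to $\theta$.

In (M), the function equals $(1+o(1))\lambda v(n)$ for $\lambda\asymp u_n/v(n)$. So $\theta_n$ exists, $\theta_n\sim u_n/v(n)$, and $\theta_n\|b_n\|_\infty\to0$. The identity $b_n(k)-b_n(k-1)=a_{-k}-a_{n-k}$ shows that $\liminf\|b_n\|_\infty>0$. Hence $\theta_n\to0$ and $m_n\to\infty$.

### Distances between windows

**Lemma 1.** *Under (R), $\|b_n(\cdot-j)-b_n\|^2\asymp v(|j|\wedge n)$ uniformly in $n\ge1$ and $j\ne0$. As $n/|j|\to\infty$, this quantity is $(2+o(1))v(|j|)$.*

*Proof.* Take $j\ge1$, and put $i=j\wedge n$ and $k=j\vee n$. Since $S_n(j)-S_n(0)=S_j(n)-S_j(0)$, the quantity equals $2v(i)(1-\rho)$, where $\rho=\operatorname{Corr}(S_i(0),S_i(k))$.

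If $k/i\to\infty$, Cauchy–Schwarz and (R) give
$$|\rho|\le2\|b_i1_{\{|\cdot|\ge k/2\}}\|/\|b_i\|\to0.$$
If $i\to\infty$ and $k/i\to t\in[1,\infty)$, then
$$\rho=\frac{v(k+i)+v(k-i)-2v(k)}{2v(i)}\to\frac{(t+1)^{2H}+(t-1)^{2H}-2t^{2H}}2<1.$$
For fixed $i,k$ we have $\rho<1$, because a nonzero $\ell^2$ sequence is not periodic. Together these facts give $\sup_{k\ge i}\rho<1$. ∎

From now on write
$$m=m_n,\qquad p=p_n,\qquad f=\theta_nb_n,\qquad f_j=f(\cdot-j),\qquad x=\|f\|.$$
In both regimes $x\to\infty$ and $\theta_n^2v(m)\asymp1$, so $n/m\to\infty$. Potter's bounds give $v(k)/v(j)\ge c(k/j)^H$ for $1\le j\le k$. Therefore $n/m\le Cx^{2/H}$, and by Lemma 1,
$$\|f_j-f\|^2\ \begin{cases}\le C(|j|/m)^H,&|j|\le m,\\ \ge c(|j|/m)^H,&m\le|j|\le n,\\ \ge cx^2,&|j|\ge n.\end{cases}\tag{3}$$

### Tilting

Fix compact intervals $K\subset\operatorname{int}K'$ and $K'\subset I$ such that $K$ contains $0$ and all values of $f$. For $\lambda\in K'$, the laws $G_\lambda$ have variances bounded above and below, and bounded third absolute moments.

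For $g\in\ell^2$ with values in $K'$, put
$$\Lambda(g)=\sum_k\varphi(g(k)),\qquad dP_g=e^{\langle g,Z\rangle-\Lambda(g)}dP.$$
The finite partial products of this density form a martingale bounded in $L^{1+\eta}$ for some $\eta>0$. So $P_g$ is a probability measure, under which the $Z_k$ are independent with laws $G_{g(k)}$.

Let $Q=P_f$ and $\bar Z_k=Z_k-\varphi'(f(k))$. By (1), $Y_n(0)=\langle f,\bar Z\rangle$. Its variance $s^2$ under $Q$ satisfies $s\asymp x$. Moreover,
$$dP=\kappa e^{-Y_n(0)}dQ,\qquad -\log\kappa=\sum_k\big[f(k)\varphi'(f(k))-\varphi(f(k))\big]\asymp x^2.\tag{4}$$
For $l\in\mathbb Z$ define the finite measure
$$\mu_l=x\,Q\big(\,\cdot\,\cap\{l\le Y_n(0)<l+1\}\big).$$

**Lemma 2.** *The following bounds hold uniformly in $l$, $j$ and $h\in\ell^2$.*

(a) *If $f+h$ takes values in $K'$, then $\int e^{\langle h,Z\rangle}d\mu_l\le Ce^{\Lambda(f+h)-\Lambda(f)}$.*

(b) *If $h\neq0$, then $\int\exp\big(c|\langle h,\bar Z\rangle|/\|h\|\big)\,d\mu_l\le C$.*

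(c) *$P(Y_n(0)\ge-1,\ Y_n(j)\ge-1)\le C(\kappa/x)\exp(-c\|f_j-f\|^2)$.*

*Proof.* (a) The integral equals
$$e^{\Lambda(f+h)-\Lambda(f)}\,x\,P_{f+h}(l\le Y_n(0)<l+1).$$
Under $P_{f+h}$, the variable $Y_n(0)$ is a series of independent terms with total variance $\asymp x^2$. Their centred third absolute moments sum to at most $Cx^2$. The Berry–Esseen inequality, which extends to series by taking limits, bounds the last probability by $C/x$.

(b) Apply (a) to $h'=\pm ch/\|h\|$ with $c$ small. By Taylor's formula,
$$\Lambda(f+h')-\Lambda(f)-\sum_k h'(k)\varphi'(f(k))\le C\|h'\|^2.$$

(c) Put $h=(f_j-f)/2$. On $\{Y_n(j)\ge-1\}$,
$$e^{-Y_n(0)}\le e^{1/2}e^{-Y_n(0)/2}e^{\langle h,Z\rangle}.$$
By (4) and (a), the probability is at most
$$C\frac\kappa x\sum_{l\ge-1}e^{-l/2}\exp\Big\{\Lambda\Big(\frac{f+f_j}2\Big)-\Lambda(f)\Big\}.$$
Shift invariance gives $\Lambda(f)=\frac12(\Lambda(f)+\Lambda(f_j))$. Strong convexity of $\varphi$ on $K$ then bounds the exponent by $-c\|f_j-f\|^2$. ∎

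## 4. A local limit lemma

The same Berry–Esseen bound shows that, under $Q$, $Y_n(0)/s$ converges in law to a standard normal variable $\mathsf N$.

**Lemma 3.** *Assume (M), or (L) with a non-arithmetic model. For every real $y$,*
$$P(Y_n(0)\ge y)\sim e^{-y}\frac{\kappa}{s\sqrt{2\pi}}.\tag{5}$$
*Let $W_n$ be a vector of fixed dimension with coordinates $\langle h_n^i,\bar Z\rangle$, where $\sup_{n,i}\|h_n^i\|<\infty$. Suppose that $(Y_n(0)/s,W_n)\Rightarrow(\mathsf N,W)$ under $Q$, with $W$ independent of $\mathsf N$. Then $(Y_n(0),W_n)\Rightarrow(T,W)$ under $P(\cdot\mid E_0)$.*

*Proof.* Fix a vector $\xi$ and put $h=\sum_i\xi_ih_n^i$. Let $\phi_\lambda$ be the characteristic function of $G_\lambda$, and set
$$\Phi_n(t)=E_Qe^{\mathrm itY_n(0)+\mathrm i\xi\cdot W_n},\qquad\text{so that}\qquad|\Phi_n(t)|=\prod_k|\phi_{f(k)}(tf(k)+h(k))|.$$
For each $\eta>0$, the number of $k$ with $|h(k)|>\eta$ is bounded in $n$.

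*Step 1: small frequencies.* There is $\delta>0$ such that $|\phi_\lambda(z)|\le e^{-cz^2}$ for $|z|\le2\delta$ and $\lambda\in K$. Discard the factors with $|h(k)|>\delta$ and use $(z+z')^2\ge z^2/2-z'^2$. This gives
$$|\Phi_n(t)|\le Ce^{-cx^2t^2}\qquad\text{whenever }|t|\,\|f\|_\infty\le\delta.\tag{6}$$
In particular, (6) holds on a fixed interval $|t|\le\delta_1$.

*Step 2: other frequencies.* We claim that for each fixed $L$,
$$s\int_{\delta_1\le|t|\le L}|\Phi_n(t)|\,dt\to0.\tag{7}$$
In (M) this follows from (6), since $\|f\|_\infty\to0$.

In (L), $b_n(k)\to A$ uniformly for $n/3\le k\le2n/3$. If the noise is non-lattice, compactness shows that at least $n/4$ of the factors are at most $1-c$. This gives (7).

It remains to treat lattice noise with $r\notin\ell^2$. Let $d$ be the maximal span, and write $|z|_d=\operatorname{dist}(z,(2\pi/d)\mathbb Z)$. Periodicity and compactness give $|\phi_\lambda(z)|\le e^{-c|z|_d^2}$ for all real $z$ and $\lambda\in K$. Hence, for any $g,h\in\ell^2$,
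$$\big|E_Qe^{\mathrm i\langle g+h,\bar Z\rangle}\big|\le\exp\Big(C\|h\|^2-c\sum_k|g(k)|_d^2\Big).\tag{8}$$

Take $g=\omega b_n$ with $\omega=\theta_nt$, and fix a small $\eta>0$. If $\omega$ is at distance at least $\eta$ from $(2\pi/(Ad))\mathbb Z$, the indices $n/3\le k\le2n/3$ make (8) exponentially small.

Otherwise $\omega=\omega_0+z$, where $|z|<\eta$ and $\omega_0$ is one of finitely many nonzero points of that lattice. Then
$$\omega b_n(k)\equiv\omega_0r_n(k)+zb_n(k)\pmod{2\pi/d}.$$
The right side is uniformly bounded. Since $r(k)\to0$ as $|k|\to\infty$ and $\eta$ is small, its absolute value is at most $\pi/d$ for all but boundedly many $k$. Therefore
$$|\Phi_n(t)|\le C\exp(-c\|\omega_0r_n+zb_n\|^2).$$
Put $\lambda_n=\langle r_n,b_n\rangle/v(n)$. By orthogonal projection onto $b_n$, the integral of this bound over $z$ is at most
$$Cv(n)^{-1/2}\exp(-c\,\omega_0^2\|r_n-\lambda_nb_n\|^2).$$
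Since $\|r_n\|=o(\sqrt n)$, we have $\lambda_n\to0$, so $r_n-\lambda_nb_n\to r$ pointwise. Fatou's lemma gives $\|r_n-\lambda_nb_n\|\to\infty$. As $s\asymp\sqrt{v(n)}$, this proves (7).

*Step 3: inversion.* Let $\chi(y)=(\sin^2y+\sin^2\pi y)/y^2$. This function is strictly positive and integrable, and $\hat\chi(t)=\int e^{-\mathrm ity}\chi(y)dy$ is continuous with compact support. By (6), (7) and dominated convergence in the variable $st$, for every real $\zeta$,
$$sE_Q\big[\chi(Y_n(0))e^{\mathrm i\zeta Y_n(0)+\mathrm i\xi\cdot W_n}\big]=\frac s{2\pi}\int\hat\chi(t-\zeta)\Phi_n(t)\,dt\to\frac{\hat\chi(-\zeta)}{\sqrt{2\pi}}Ee^{\mathrm i\xi\cdot W}.$$
By Lévy's continuity theorem, the finite measures $s\sqrt{2\pi}\,\chi(z)\,Q(Y_n(0)\in dz,W_n\in dw)$ converge weakly to $\chi(z)\,dz\,P(W\in dw)$.

Now use (4). For bounded continuous $F$,
$$\frac{s\sqrt{2\pi}}\kappa E\big[F(Y_n(0),W_n);\,y\le Y_n(0)\le L\big]\to\int_y^Le^{-z}EF(z,W)\,dz.$$
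By Lemma 2(a) with $h=0$, the region $Y_n(0)>L$ contributes at most $Ce^{-L}$. Letting $L\to\infty$ proves both assertions; for (5), take $W_n=0$. ∎

Under the assumptions of Lemma 3 we thus have $p\asymp\kappa/x$ and $e^{-Cx^2}\le p\le e^{-cx^2}$. In particular, $np/m\to0$.

## 5. Proof of Theorem 1

Put $\Delta_n(j)=Y_n(j)-Y_n(0)=\langle f_j-f,Z\rangle$. Then
$$\Delta_n(j+1)-\Delta_n(j)=\theta_n\sum_ka_{j-k}(Z_{n+k}-Z_k).$$
In this section $\Delta_n$ and $\Delta$ denote the vectors formed by an arbitrary fixed finite set of coordinates.

**Non-arithmetic models.** For fixed $k$ we have $f(k)\to\theta A_k$ and $f(n+k)\to\theta(A-A_k)$. So, under $Q$, $(Z_k,Z_{n+k})_{|k|\le L}$ converges in law to $(Z_k^-,Z_k^+)_{|k|\le L}$, and the means converge too. These variables are asymptotically independent of $Y_n(0)/s$, since deleting them changes it by $o_Q(1)$.

Because $a\in\ell^1$, the terms with $|k|>L$ in the display above are small in $L^2(Q)$, uniformly in $n$, when $L$ is large. Hence $(Y_n(0)/s,\Delta_n)\Rightarrow(\mathsf N,\Delta)$ with independent components, and $E_Q\Delta_n\to E\Delta$. Lemma 3 with $W_n=\Delta_n-E_Q\Delta_n$ gives the convergence.

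**Arithmetic models.** Let $d$ be the maximal span. Write $Y_n(0)=\theta_n(\Sigma_n+R_n)$, where
$$\Sigma_n=A\sum_{k=0}^{n-1}\bar Z_k,\qquad R_n=\langle r_n,\bar Z\rangle=\sum_kr(k)(\bar Z_k-\bar Z_{n+k}).$$
The variable $\Sigma_n$ takes values in $\gamma_n+Ad\,\mathbb Z$ for a deterministic phase $\gamma_n\in[0,Ad)$. Every subsequence has a further subsequence along which $\gamma_n\to\gamma$. We work along such a subsequence, and define
$$R=\sum_kr(k)\big(Z_k^--Z_k^+-E(Z_k^--Z_k^+)\big),\qquad T_l=\theta(\gamma+Adl+R).$$

Since $r\in\ell^2$, the truncation argument above applies to $R_n$ too. Under $Q$, $(R_n,\Delta_n)\Rightarrow(R,\Delta)$, jointly with an independent nondegenerate normal limit of $\Sigma_n/\sqrt n$.

Apply Fourier inversion on the lattice to $\Sigma_n/A$. By (8) with $g=t1_{[0,n)}$, the integrand is bounded by $Ce^{-cnt^2}$ on $|t|\le\pi/d$. Dominated convergence gives, for each fixed $l$,
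$$\sqrt n\,E_Q\big[F(R_n,\Delta_n);\,\Sigma_n=\gamma_n+Adl\big]\to c_0\,EF(R,\Delta),\qquad c_0=\frac d{\sqrt{2\pi\varphi''(\theta A)}}.$$
This holds first for complex exponentials $F$, and then for all bounded continuous $F$ by Lévy's theorem.

Using (4) and summing over $l$, we obtain
$$\frac{\sqrt n}\kappa E\big[F(Y_n(0),\Delta_n);E_0\big]\to c_0\sum_{l\in\mathbb Z}E\big[F(T_l,\Delta)e^{-T_l};\,T_l\ge0\big].\tag{9}$$
Here $F$ is bounded and continuous, and we require either $F(0,\cdot)=0$ or $P(T_l=0)=0$ for all $l$. To justify the summation, note that on $E_0$ the condition $|l|>L$ forces $Y_n(0)+|R_n|\ge cL$. Since $\|r_n\|\le2\|r\|$, Lemma 2(a,b) gives
$$\sum_{i\ge0}e^{-i}\int(i+1+|R_n|)\,d\mu_i\le C.$$
So the terms with $|l|>L$ contribute $O(1/L)$ in total.

For all but countably many $\gamma$, no $T_l$ has an atom at $0$. For those phases, (9) divided by its case $F=1$ identifies the conditional limit law.

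We now show, for every $\gamma$, that the limit cannot be $(T,\Delta)$. Let $\omega_0=2\pi/(Ad)$, and let $\psi$ be the symmetric tent function of height $1$ on $[0,2Ad]$. Then
$$\sum_l\psi(z+Adl)=1,\qquad\int\psi(z)e^{\mathrm i\omega_0z}dz=0.$$
Apply (9) to
$$F(y,w)=e^y\,\psi(y/\theta)\,e^{\mathrm i\omega_0y/\theta+\mathrm i\xi\cdot w}.$$
We have $EF(T,\Delta)=0$, and $\sqrt n\,p/\kappa$ is bounded by Lemma 2(c) with $j=0$. So convergence to $(T,\Delta)$ would make the left side of (9) tend to $0$. This would force
$$Ee^{\mathrm i\omega_0R+\mathrm i\xi\cdot\Delta}=0\tag{10}$$
for every finite set of coordinates and every $\xi$.

We can arrange $\xi\cdot\Delta=\sum_kg(k)(Z_k^--Z_k^+)$ for any $g$ in the linear span of the sequences $(a_{j-k})_k$, $j\in\mathbb Z$. The modulus of the left side of (10) is then
$$\prod_k\Psi_k(\omega_0r(k)+g(k)),$$
where $\Psi_k$ is the modulus of the characteristic function of $Z_k^--Z_k^+$. Uniformly in $k$, $\Psi_k(z)\ge1-C_1z^2$. By analyticity, each $\Psi_k$ has only isolated zeros.

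Only finitely many $k$ satisfy $C_1\omega_0^2r(k)^2\ge1/4$. Since $a\ne0$, some $g_0$ in the span is nonzero at all of them. For $g=\eta g_0$ with $\eta>0$ small, no factor vanishes. The product is then positive, because $\omega_0r+g\in\ell^2$. This contradicts (10). ∎

## 6. Proof of Theorem 2

Write $\Delta_n(j)=W_n(j)+E_Q\Delta_n(j)$, where $W_n(j)=\langle f_j-f,\bar Z\rangle$. By Lemma 1 and regular variation,
$$\|f_i-f_j\|^2\to2|t-t'|^{2H}\qquad\text{if }i/m\to t,\ j/m\to t'.\tag{11}$$

*Drift.* Expand the exact identity $\Lambda(f_j)-\Lambda(f)=0$ to second order around $f$. Since $\|f\|_\infty\to0$ and $\varphi''(0)=1$, we get, uniformly in $j$,
$$E_Q\Delta_n(j)=\sum_k(f_j(k)-f(k))\varphi'(f(k))=-\tfrac12(1+o(1))\|f_j-f\|^2.\tag{12}$$
This identity is why no moment matching is needed. By (11), the drift converges locally uniformly to $-|t|^{2H}$.

*Finite-dimensional distributions.* Any fixed linear combination of $Y_n(0)/s$ and finitely many $W_n(\lfloor mt\rfloor)$ has the form $\langle g,\bar Z\rangle$, with $\|g\|$ bounded and $\|g\|_\infty\to0$. Its variance under $Q$ is $(1+o(1))\|g\|^2$, and the sum of the third absolute moments of its terms tends to $0$. For $j=O(m)$,
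$$\langle f_j-f,f\rangle/s=-\|f_j-f\|^2/(2s)\to0.$$
By (11) and Lyapunov's theorem, under $Q$,
$$\big(Y_n(0)/s,\ W_n(\lfloor m\,\cdot\rfloor)\big)\Rightarrow(\mathsf N,\sqrt2B_H)$$
in finite-dimensional distributions, with independent components. Lemma 3 now gives the conditional finite-dimensional convergence.

*Tightness.* By (4) and (5), $P(\cdot\mid E_0)\le C\sum_{l\ge0}e^{-l}\mu_l$. Lemma 2(b) and (3) give, for every $k\ge1$ and $|i-j|\le m$,
$$E\big[|W_n(i)-W_n(j)|^k\,\big|\,E_0\big]\le C_k(|i-j|/m)^{kH/2}.$$
This bound extends to the linear interpolation. Kolmogorov's criterion with $kH>2$ gives tightness.

*Exit time.* The process $\sqrt2B_H(t)-t^{2H}$ tends to $-\infty$ a.s. Its first passage time is monotone in the level, so it has at most countably many jumps. Since $T$ is independent and has a density, the first times $t>0$ at which $Y\le0$ and $Y<0$ coincide a.s. The exit time is continuous at such paths, and the continuous mapping theorem applies. ∎

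## 7. Proofs of Theorems 3 and 4

### A sparse truncation

A summable sequence need not decay at any prescribed rate. We therefore truncate by size rather than by distance.

Let $\Gamma$ be the union of the blocks $[ln,(l+1)n)$ for which $\beta_{n,l}>x^{-10/(2-q)}$. By (R), $\sum_l\beta_{n,l}^q\le C$. So $\Gamma$ consists of at most $x^C$ blocks, and
$$\|f1_{\Gamma^c}\|^2\le Cx^2x^{-10}=Cx^{-8}.$$
Define
$$\tilde Y_n(j)=\langle(f1_\Gamma)(\cdot-j),Z\rangle-\theta_nu_n,\qquad\tilde E_j=\{\tilde Y_n(j)\ge0\}.$$
Since $E\exp(c|\langle h,Z\rangle|/\|h\|)\le C$ for all nonzero $h\in\ell^2$,
$$P(|Y_n(j)-\tilde Y_n(j)|>y)\le Ce^{-cx^4y}.\tag{13}$$
Take $y=1/x$, and use (5) together with $p\ge e^{-Cx^2}$. This gives
$$P(E_j\triangle\tilde E_j)\le P(|Y_n(0)|\le1/x)+Ce^{-cx^3}=o(p).\tag{14}$$

Let $J=(\Gamma-\Gamma)+\{-n,\dots,n\}$. This set contains $\{-n,\dots,n\}$. Since $n/m\le Cx^{2/H}$, it satisfies $|J|/m\le x^C$. The families $(\tilde Y_n(j))_{|j|\le n}$ and $(\tilde Y_n(j))_{j\notin J}$ involve disjoint sets of noise variables, so they are independent.

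By Lemma 2(c) and (13) with $y=1$,
$$P(E_j\mid E_0)+P(\tilde E_j\mid\tilde E_0)\le C\exp(-c\|f_j-f\|^2).\tag{15}$$
The error $Ce^{-cx^4}/p$ is absorbed here because $\|f_j-f\|\le2x$.

Now apply (3). After division by $m$, the terms with $Lm<|j|\le n$ sum to at most $Cm^{-1}\sum_{|j|>Lm}e^{-c(|j|/m)^H}$. The terms with $j\in J$ and $|j|>n$ sum to at most $x^Ce^{-cx^2}$. Therefore
$$\lim_{L\to\infty}\limsup_n\frac1m\sum_{j\in J,\ |j|>Lm}\big[P(E_j\mid E_0)+P(\tilde E_j\mid\tilde E_0)\big]=0.\tag{16}$$
For $j\notin J$, independence, (5) and (13) give
$$P(E_0\cap E_j)\le P(\tilde Y_n(0)\ge-1)^2+Ce^{-cx^4}\le Cp^2.\tag{17}$$

### Proof of Theorem 3

For every $t$ we have $P(Y(t)=0)=0$. In (M), the zero set of $Y$ is therefore a.s. Lebesgue-null. By Theorems 1 and 2, the normalized counts restricted to $|j|\le Lm$ converge jointly to the corresponding sizes of $\mathcal C\cap[-L,L]$.

By (3) and (15), their means are bounded uniformly in $L$ as $n\to\infty$. Hence $ED<\infty$. By (16), (17) and $w_np/m\to0$,
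$$\lim_{L\to\infty}\limsup_n\frac1m\sum_{Lm<|j|\le w_n}P(E_j\mid E_0)=0.$$
This proves convergence of the full counts. We have already seen that $m\ll n\ll m/p$.

In (L) we have $m=1$. The last display then bounds the probability of any exceedance with $L<|j|\le w_n$. On $\{-L,\dots,L\}$ there are finitely many configurations, so weak convergence there is convergence in total variation. Finally, (15) and Lemma 1 give $P(j\in\mathcal C)\le Ce^{-cv(|j|)}\le Ce^{-c|j|}$. ∎

### Proof of Theorem 4

*Step 1: the random measure.* By (14), (16) and the preceding proof,
$$m^{-1}\sum_{|j|\le n}1_{\tilde E_j}\Rightarrow D\qquad\text{conditionally on }\tilde E_0.\tag{18}$$
Let $g\ge0$ be continuous with compact support. Put
$$g_j=g(jp/m),\qquad V=\frac1m\sum_ig_i1_{\tilde E_i},\qquad\mathcal L_n(\lambda)=Ee^{-\lambda V}.$$
By (14), $E|V-\int g\,d\Xi_n|\to0$.

For each $j$, split $V=V_j'+V_j''+V_j'''$. The first part contains the indices with $|i-j|\le n$, the third those with $i-j\notin J$, and the second the rest. The following hold uniformly in $j$.

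* $E(V_j''\mid\tilde E_j)\to0$, by (16).
* $V_j'''$ is independent of $(1_{\tilde E_j},V_j')$.
* $E(V-V_j''')\le C|J|p/m\to0$.
* $\max_{|i-j|\le n}|g_i-g_j|\to0$, since $np/m\to0$.

With (18) and stationarity, these give
$$E(e^{-\lambda V}\mid\tilde E_j)=\mathcal L_n(\lambda)\,Ee^{-\lambda g_jD}+o(1),$$
uniformly in $j$ and $\lambda\in[0,1]$. Multiply by $g_jP(\tilde E_j)/m$ and sum over $j$. By Riemann approximation,
$$-\mathcal L_n'(\lambda)=\mathcal L_n(\lambda)\int g(t)Ee^{-\lambda g(t)D}dt+o(1),$$
uniformly on $[0,1]$. Since $\mathcal L_n(0)=1$, integration yields
$$\mathcal L_n(1)\to\exp\Big(-\int E\,\frac{1-e^{-g(t)D}}D\,dt\Big).$$
This is the Laplace functional of $\Xi$. Thus $\Xi_n\Rightarrow\Xi$, and consequently
$$m^{-1}\sum_{0\le j\le N_n}1_{E_j}\Rightarrow\Xi[0,t],\qquad P(\Xi[0,t]=0)=e^{-\mathcal Ht}.\tag{19}$$
At this point we allow $\mathcal H=\infty$.

*Step 2: reductions for the maximum.* The thresholds $u_n+y/\theta_n$ belong to the same regime, with the same $m$ and the same $D$. By (5), their exceedance probability is asymptotic to $e^{-y}p$. So it suffices to prove (2) for $y=0$.

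In (L), the count in (19) is an integer and $D\ge1$, so the proof is complete. In (M), put $\pi_n=P(\bigcup_{0\le j\le N_n}E_j)$. The portmanteau theorem gives
$$\liminf\pi_n\ge1-e^{-\mathcal Ht}.\tag{20}$$
For the reverse inequality we must control very short excursions.

*Step 3: oscillation on short blocks.* Fix $\eta\in(0,1]$ and a small $\delta>0$. Put $k=\lfloor\delta m\rfloor$ and $\Omega=\max_{0\le j\le k}|\Delta_n(j)|$.

Let $2^\nu\le k<2^{\nu+1}$. Each $W_n(j)$ with $0\le j\le k$ is a sum of increments over dyadic intervals of distinct lengths $2^{\nu-i}$. There are at most $2^{i+1}$ such intervals at level $i$. If $\max_{j\le k}|W_n(j)|\ge y$, then for some $i$ an increment at level $i$ exceeds $cy2^{-iH/4}$ in absolute value. By Lemma 2(b) and (3),
$$\mu_l\Big(\max_{0\le j\le k}|W_n(j)|\ge y\Big)\le C\sum_{i\ge0}2^i\exp(-cy\delta^{-H/2}2^{iH/4}).$$
By (3) and (12), the drift on the block is $O(\delta^H)$. Since $\mu_l$ has bounded mass, we conclude that
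$$\mu_l(\Omega\ge y)\le C\exp(-cy\delta^{-H/2})\qquad\text{for all }y>0,\ l\in\mathbb Z.$$

Call the block $\{0,\dots,k\}$ *bad* if it contains an exceedance and $\Omega>\eta/2$. Define bad translates in the same way. On a bad block, $Y_n(0)\ge-\Omega$. By (4), there is $\delta_0>0$ such that for $\delta\le\delta_0$,
$$P(\text{bad})\le\frac\kappa x\sum_{l\in\mathbb Z}e^{-l}\mu_l\big(\Omega\ge\max(\eta/2,-l-1)\big)\le Cp\exp(-c\eta\delta^{-H/2}).\tag{21}$$

*Step 4: conclusion.* Cover $[0,N_n]$ by at most $2t/(\delta p)$ consecutive blocks. If a block contains an exceedance and is not bad, then $Y_n\ge-\eta$ throughout it.

First take $\eta=1$ and $\delta=\delta_0$. By (5) and (21), $\limsup\pi_n\le Ct$, with $C$ independent of $t$. Comparing with (20) for small $t$ shows that $\mathcal H<\infty$.

For general $\eta$ and $\delta$, such a block forces
$$m^{-1}\#\{0\le j\le N_n+k:\ Y_n(j)\ge-\eta\}\ge\delta.$$
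By (19) for the thresholds $u_n-\eta/\theta_n$, the left side converges in law to $\Xi[0,te^\eta]$. The portmanteau theorem and (21) give
$$\limsup\pi_n\le1-\exp(-\mathcal Hte^\eta)+Ct\,\delta^{-1}\exp(-c\eta\delta^{-H/2}).$$
Let $\delta\to0$ and then $\eta\to0$. Together with (20), this proves (2). ∎
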